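# THREE DIMENSIONAL VORTEX WAVES OF ANY ANGULAR MOMENTUM AND ANY INTENSITY

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the focusing cubic Helmholtz equation in three dimensions has smooth localized vortex solutions with every nonzero integer angular momentum and every peak amplitude. They decay like $1/r$, which is the fastest possible rate. The intense part of the field is a hollow needle with a freely chosen, slowly varying axial profile. The solutions of angular momentum one give localized fields of arbitrary strength for the full time-harmonic Maxwell equations in a homogeneous Kerr medium, with the term $\nabla(\nabla\cdot E)$ retained.

PACS numbers 42.65.Tg, 02.30.Jr

## 1. Introduction.

In dimensionless variables, a monochromatic field in a Kerr medium obeys
$$\nabla\times\nabla\times E=(1+|E|^2)E,\qquad x\in\mathbb R^3. \tag{1}$$
The field is strong when $|E|$ is of order one or larger. Kovachev [1] omitted $\nabla(\nabla\cdot E)$ and studied
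$$\Delta E+E+|E|^2E=0. \tag{2}$$
Separation of variables led him to a vortex of angular momentum one, and to no other value. His radial function $\sqrt2e^{ir}/r$ is exact but singular. Its regular part $\sqrt2\sin r/r$ leaves the remainder $-2\sqrt2\sin r\cos^2r/r^3$ in the radial equation.

Later existence theorems are of three kinds.

- Contraction arguments give small solutions [2–5]. These include cylindrically symmetric solutions of (1) [3].
- Radial scalar solutions exist at every amplitude [6,7]. A line vortex vanishes on its axis, so it admits no such reduction to an ordinary differential equation.
- Dual variational methods give nonperturbative solutions of the Helmholtz [8] and Maxwell [9] equations with nonlinearity $|E|^{p-2}E$. In a homogeneous medium they require $4<p<6$, which excludes the Kerr law. The global continuation in [10] requires a nonlinear coefficient that decays at infinity.

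To our knowledge, localized solutions of arbitrarily large amplitude have not been obtained for (1), or for scalar vortices of (2). We construct both.

We start from the nonlinear Bessel beams [11,12], which are not localized along their axis. Shaping the axial profile of linear Bessel beams is known from [13]. Our energy estimate follows the idea of almost conserved analytic norms [14], and one part of the linear estimate adapts the energy method for resolvents [15].

## 2. The equation and the scales of the problem.

Let $(\rho,\varphi,z)$ be cylindrical coordinates and $r=|x|$. Fix an integer $m\ge1$; negative values follow by conjugation. For real $u$, the function $\psi=u(\rho,z)e^{im\varphi}$ solves
$$\Delta\psi+\psi+|\psi|^2\psi=0 \tag{3}$$
when
$$\mathcal Lu+u^3=0,\qquad \mathcal L=B+\partial_z^2,\qquad B=\partial_\rho^2+\rho^{-1}\partial_\rho-m^2\rho^{-2}+1 .$$
The nonlinear Bessel vortex $\Phi_b(\rho)$ is the solution of $B\Phi+\Phi^3=0$ with $\rho^{-m}\Phi\to b$ on the axis.

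**Theorem.** *Let $m\ge1$ and let $\alpha\in C_c^\infty(\mathbb R)$ be real and nonzero.*

*(a) For every sufficiently small $\varepsilon>0$, equation (3) has a smooth solution $\psi=u(\rho,z)e^{im\varphi}$ on $\mathbb R^3$, with $u$ real, such that*
$$\sup_{\rho,z}|u(\rho,z)-\Phi_{\alpha(\varepsilon z)}(\rho)|\le\varepsilon^{9/10},\qquad |\psi|+|\nabla\psi|\le\frac{C_\varepsilon}{1+r}. \tag{4}$$
*Moreover $r\psi=a_+e^{ir}+a_-e^{-ir}+o(1)$ uniformly as $r\to\infty$, where $a_\pm\in C^\infty(S^2)$ are not both zero.*

*(b) For every $a>0$ there are infinitely many solutions of this form and with this decay, distinct modulo symmetries, such that $\max|\psi|=a$.*

Far from the axis the envelope formally obeys a one-dimensional Schrödinger equation with time $\rho$ and cubic coefficient proportional to $1/\rho$ (compare [16]). Diffraction begins near $\rho=\varepsilon^{-2}$. By then the nonlinear phase is of order $\log(1/\varepsilon)$, so even the weak part of the field cannot be treated as linear. This suggests the scales
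$$\delta=\tfrac1{100},\quad \rho_1=\varepsilon^{-2+\delta},\quad \rho_2=\varepsilon^{-3},\quad \nu=\varepsilon^{1/4},\quad \sigma=\varepsilon^{-1/2},\quad K=\varepsilon^{-3\delta}.$$
We first solve the equation with axial frequencies cut off at $\nu$, and control the solution in the strip $|\operatorname{Im}z|\le\sigma$. The cutoff then causes an error of about $e^{-\sigma\nu}$. The linearized operator has a right inverse of norm at most $e^{CK}$. Since $K\ll\sigma\nu$, the error can be removed.

A profile $u$ is identified with $ue^{im\varphi}$, and $\|u\|_p$ is its norm in $L^p(\mathbb R^3)$. At fixed $\rho$, the symbols $\|\cdot\|$ and $|\cdot|_\infty$ denote the $L^2$ and supremum norms in $z$. Thus $|f|_\infty^2\le\|f\|\|f_z\|$. A prime denotes $\partial_\rho$, and $\zeta$ is the symbol of $D=-i\partial_z$. We put
$$\kappa=(1-D^2)^{1/2},\quad \mu=m^2-\tfrac14,\quad \vartheta=\min(\rho^m,\rho^{-1/2}),\quad \tilde\partial=\min(\rho,1)\partial_\rho,\quad \langle t\rangle=(1+t^2)^{1/2}.$$
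Constants $C$ are independent of $\varepsilon$. They, and the required smallness of $\varepsilon$, are uniform over the profiles $t\alpha$ with $t$ bounded. The letter $\Lambda$ denotes a bound $e^{CK}$ which may change from line to line.

## 3. Slow modulation of the Bessel vortex.

The function $f=\rho^{-m}\Phi_b$ satisfies
$$f(\rho)=b-\int_0^\rho s^{-2m-1}\int_0^st^{2m+1}(1+\Phi_b^2)f\,dt\,ds. \tag{5}$$
This gives local existence and smooth dependence on $b$. The function $W=\sqrt\rho\,\Phi_b/b$ is smooth through $b=0$ and solves
$$W''+W-\mu W/\rho^2+b^2W^3/\rho=0 .$$
The energy $e=W'^2+W^2+b^2W^4/(2\rho)$ satisfies $e'=\rho^{-2}(2\mu WW'-b^2W^4/2)$. Hence the solution is global, and $C^{-1}\le e\le C$ for $\rho\ge1$ and bounded $b$. In particular $|\Phi_b|\le C\vartheta$.

If $b>0$ and $|\Phi_b|\le a$, then (5) gives $f\ge2b/3$ for $\rho\le(1+a^2)^{-1/2}$. Thus $b\le\frac32a(1+a^2)^{m/2}$, and
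$$\max|\Phi_b|\to\infty\quad\text{as }b\to\infty. \tag{6}$$

**Lemma 1.** *For bounded $b$ and $\rho\ge1$, the solutions of $y''+(1-\mu/\rho^2+3b^2W^2/\rho)y=0$ satisfy*
$$|y|+|y'|\le C(1+\log\rho)(|y(1)|+|y'(1)|).$$

*Proof.* Set
$$P=W'y'+(W+b^2W^3/\rho)y,\qquad Q=Wy'-W'y,\qquad d=e+b^2W^4/(2\rho).$$
The map $(y,y')\mapsto(P,Q)$ has determinant $d$, so it and its inverse are bounded. In particular $y=(WP-W'Q)/d$. Differentiation gives
$$P'=\rho^{-2}\big(\mu(Wy)'-b^2W^3y\big),\qquad Q'=-\frac{2b^2W^4}{\rho d}P+\frac{2b^2W^3W'}{\rho d}Q .$$
The last coefficient equals $g'+O(\rho^{-2})$, where $g=b^2W^4/(2\rho d)$ is bounded. Gronwall's inequality for $e^{-g}Q$ yields
$$|Q(\rho)|\le C|Q(1)|+C\log\rho\,\sup_{[1,\rho]}|P|.$$
Insert this in the equation for $P$. Since $\rho^{-2}\log\rho$ is integrable, $P$ is bounded. ∎

Let $\mathcal S_j$ consist of the functions $f(\rho,Z)$ supported in $Z\in\operatorname{supp}\alpha$ such that
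$$|\partial_Z^kf|+|\tilde\partial\partial_Z^kf|\le C_{k,\eta}\,\vartheta\langle\rho\rangle^{j+\eta}\quad\text{for all }k\ge0,\ \eta>0 .$$
Put $u_0=\Phi_{\alpha(Z)}$. For $j\ge1$ define $u_j$ by
$$(B+3u_0^2)u_j=-\partial_Z^2u_{j-1}-\sum_{\substack{i+k+l=j\\ i,k,l<j}}u_iu_ku_l,\qquad \rho^{-m}u_j\big|_{\rho=0}=0 .$$
For $j\ge0$, a source $O(\vartheta\langle\rho\rangle^{j-1+\eta})$ and bounded axis data produce a solution which, together with its $\tilde\partial$ derivative, is $O(\vartheta\langle\rho\rangle^{j+2\eta})$. For $\rho\le1$ this follows from the linearization of (5). For $\rho\ge1$ it follows from Lemma 1 and variation of constants. As $\vartheta^2\le C/\langle\rho\rangle$, induction on $j$ and on the number of $Z$ derivatives gives $u_j\in\mathcal S_j$.

Let $\tilde U=\sum_{j\le N}\varepsilon^{2j}u_j(\rho,\varepsilon z)$, with $N$ to be fixed. The remainder $\mathcal L\tilde U+\tilde U^3$ is a finite sum of terms in $\varepsilon^{2l}\mathcal S_{l-1}$ with $l>N$.

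Let $\Pi_0$ be the projection onto $|\zeta|\le\varepsilon^{3/4}$, and set $U_0=\Pi_0\tilde U$. For $\rho\le\rho_1$ we have $\varepsilon^2\rho\le\varepsilon^\delta$, and each $z$ derivative gains a factor $\varepsilon$. Therefore $(1-\Pi_0)\tilde U$ and $(1-\Pi_0)\tilde U^3$ are $O(\varepsilon^k\vartheta)$ and $O(\varepsilon^k\vartheta^3)$ in $H^1_z$, for every $k$. For $\varepsilon$ small depending on $N$, it follows that
$$|U_0|\le C\vartheta,\qquad |U_0-u_0|\le\varepsilon,\qquad \|\mathcal LU_0+U_0^3\|\le\varepsilon^{\delta N-1}\frac{\vartheta}{\langle\rho\rangle}\qquad(\rho\le\rho_1), \tag{7}$$
with $C$ independent of $N$.

## 4. Continuation to the far zone.

Let $\Pi$ be the projection onto $|\zeta|\le\nu$. We define the real function $U=\Pi U$ by
$$\mathcal LU+\Pi(U^3)=0,\qquad \rho^{-m}U\big|_{\rho=0}=\Pi_0[\alpha(\varepsilon\,\cdot)]. \tag{8}$$
The inverse of $\mathcal L$ with zero axis data is the Volterra operator with kernel
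$$G(\rho,s)=\tfrac\pi2s\,[Y_m(\kappa\rho)J_m(\kappa s)-J_m(\kappa\rho)Y_m(\kappa s)],\qquad s\le\rho .$$
The standard bounds for Bessel functions give, for $\frac12\le\kappa\le1$,
$$(|G|+|\tilde\partial G|)\,\vartheta(s)\le C\vartheta(\rho). \tag{9}$$
Thus (8) is solvable near the axis by contraction in $\Pi L^2(\mathbb R)$. The function $w=\sqrt\rho\,U$ obeys
$$w''+\kappa^2w=\mu w/\rho^2-\Pi(w^3)/\rho . \tag{10}$$
Its energy $e=\|w'\|^2+\|\kappa w\|^2+\int w^4dz/(2\rho)$ satisfies $e'\le Ce/\rho^2$, so $U$ is global. It is entire in $z$, and we write $U^\sigma=U(\rho,z+i\sigma)$.

**Lemma 2.** *The function $U$ and the potential $V=3U^2$ satisfy*
$$|U-\Phi_{\alpha(\varepsilon z)}|\le C\varepsilon^{1-2\delta},\qquad \|U\|_4+\|\nabla(Ue^{im\varphi})\|_\infty\le\varepsilon^{-1}, \tag{11}$$
$$\int_0^\infty|V|_\infty\,d\rho\le K,\qquad \int\sup_\rho|V_z|\,dz\le K,\qquad \int\sup_\rho V\,dz\le\varepsilon^{-2}, \tag{12}$$
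$$\|\mathcal LU+U^3\|_{4/3}\le\varepsilon^{-1}\exp(-\varepsilon^{-1/4}). \tag{13}$$

*Proof.* We first show, in three zones, that
$$\|U^\sigma\|+\|U\|+\|\tilde\partial U\|\le C\varepsilon^{-1/2}\vartheta,\qquad \|U_z\|+\|\tilde\partial U_z\|\le C\varepsilon^{1/2-2\delta}\vartheta, \tag{14}$$
$$\int_0^\infty\big(|U|_\infty^2+|U^\sigma|_\infty^2\big)d\rho\le C\varepsilon^{-2\delta}\log(1/\varepsilon). \tag{15}$$

*The zone $\rho\le\rho_1$.* We use the algebra norm $\|f\|_{(\sigma)}=\sum_\pm\|f(\cdot\pm i\sigma)\|_{H^1}$. The function $U_0$ has exponential type $\varepsilon^{3/4}<1/\sigma$. By Bernstein's inequalities, multiplication by $U_0$ has norm at most $C\vartheta$ in this algebra. The remainder in (7) has spectrum in $|\zeta|\le3\varepsilon^{3/4}$, where the algebra norm is equivalent to the $L^2$ norm.

Put $d=(\|U-U_0\|_{(\sigma)}+\|\tilde\partial(U-U_0)\|_{(\sigma)})/\vartheta$. As long as $d\le1$, (7) and (9) give
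$$d(\rho)\le C\int_0^\rho\frac{d(s)+\varepsilon^{\delta N-1}}{1+s}\,ds,\qquad\text{hence}\qquad d\le\varepsilon^{\delta N-1}(1+\rho)^C .$$
Here $C$ is independent of $N$. Fix $N$ so that $d\le\varepsilon$ up to $\rho_1$. The bounds $u_j\in\mathcal S_j$ now give (14) and (15) in this zone, with $\delta/2$ in place of $2\delta$ in (14). The energy inequality from $\rho=1$ gives $\|w\|^2+\|w'\|^2\le C/\varepsilon$ for all $\rho\ge1$.

*The zone $\rho_1\le\rho\le\rho_2$.* Write $w(\rho,z+i\sigma)=p+iq$ with $p,q$ real, and let $y=p'$. Then $p=\cosh(\sigma D)w$ and $|\hat q|\le\min(1,\sigma|\zeta|)|\hat p|$. Equation (10) becomes
$$y'=-p-p_{zz}-\frac{p^3}\rho+F,\qquad F=\frac{\mu p}{\rho^2}+\frac{(1-\Pi)p^3+3\Pi(pq^2)}\rho .$$
Put
$$M_0=\|p\|^2+\|y\|^2,\qquad M_1=\|p_z\|^2+\|y_z\|^2,\qquad S=(M_0M_1)^{1/2}.$$
We know that $M_1(\rho_1)\le C\varepsilon^{1-\delta}$. We work on the maximal interval starting at $\rho_1$ on which $M_1\le\varepsilon^{1-4\delta}$. Splitting frequencies at $1/\sigma$ gives $M_0\le C/\varepsilon+\sigma^2M_1\le C/\varepsilon$. Consequently
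$$|w|_\infty^2,\ |p|_\infty^2,\ |q|_\infty^2,\ |y|_\infty^2\le S\le C\varepsilon^{-2\delta},\qquad |q|_\infty^2\le\sigma M_1,$$
$$\|F\|\le \frac C\rho\big(\rho^{-1}M_0^{1/2}+\nu^{-1}SM_1^{1/2}+\sigma M_1M_0^{1/2}\big)\le C\varepsilon^{2-5\delta}.$$
The term $(1-\Pi)p^3$ is orthogonal to $y_{zz}$, and $\|y_z\|\|(pq^2)_z\|\le C\varepsilon^{5/4-7\delta}$. Therefore
$$(M_1-\|p_{zz}\|^2)'=-\frac6\rho\int p^2p_zy_z\,dz+O(\varepsilon^{11/10}/\rho). \tag{16}$$
Next let $h=p^2+y^2+p^4/(2\rho)$, so that $h'=2y(F-p_{zz})-p^4/(2\rho^2)$. Integration by parts gives
$$\Big(\int h^2dz\Big)'=4\int\big[(p^2+3y^2)p_zy_z+2pyp_z^2\big]dz+O(\varepsilon^{11/10}). \tag{17}$$
Indeed, the omitted terms are bounded by $C(SM_0^{1/2}\|F\|+S^2M_1/\rho+S^2M_0/\rho^2)$.

Subtracting $3/(8\rho)$ times (17) from (16) leaves the main term $\rho^{-1}\int\mathcal Q\,dz$, where
$$\mathcal Q=-6p^2p_zy_z-\tfrac32\big[(p^2+3y^2)p_zy_z+2pyp_z^2\big].$$
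Average over simultaneous rotations of the pairs $(p,y)$ and $(p_z,y_z)$. The monomials $p^2p_zy_z$, $y^2p_zy_z$ and $pyp_z^2$ have averages $I$, $-I$ and $-I$, where
$$I=\tfrac18\operatorname{Im}\big[(p-iy)^2(p_z+iy_z)^2\big].$$
So $\mathcal Q$ has average zero. It follows that
$$\mathcal Q=(y\partial_p-p\partial_y+y_z\partial_{p_z}-p_z\partial_{y_z})\mathcal Q_1$$
for a polynomial $\mathcal Q_1$ which is quadratic in each pair.

The function $f=y'+p$ satisfies $\|f\|\le C\nu^2M_0^{1/2}$ and $\|f_z\|\le C\nu^2M_1^{1/2}$. Hence $(\int\mathcal Q_1dz)'=\int\mathcal Q\,dz+O(\nu^2SM_1)$. With $\mathcal H=\int(\frac38h^2+\mathcal Q_1)dz$ we obtain
$$\big(M_1-\|p_{zz}\|^2-\mathcal H/\rho\big)'=\mathcal H/\rho^2+O(\varepsilon^{11/10}/\rho).$$
Here $\|p_{zz}\|^2\le\nu^2M_1$ and $|\mathcal H|\le CSM_0\le C\varepsilon^{-1-2\delta}$. Integration gives $M_1\le C\varepsilon^{1-3\delta}$. This improves the assumed bound, which therefore holds up to $\rho_2$. Estimates (14) and (15) follow in this zone.

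*The zone $\rho\ge\rho_2$.* Since $|d^2\kappa/d\zeta^2|\ge1$, van der Corput's lemma gives $\|e^{it\kappa}\Pi\|_{L^1\to L^\infty}\le C|t|^{-1/2}$. The usual $TT^*$ argument then gives the Strichartz estimate $L^2_z\to L^4_tL^\infty_z$.

Both $w$ and $w(\cdot+i\sigma)$ solve (10). For either one, let $X$ be its norm in $L^\infty_\rho L^2_z\cap L^4_\rho L^\infty_z$ on an interval starting at $\rho_2$. The right side of (10) has $L^1_\rho L^2_z$ norm at most $C(X/\rho_2+\rho_2^{-1/2}X^3)$. Thus
$$X\le C\varepsilon^{-1/2}+C\varepsilon^3X+C\varepsilon^{3/2}X^3 .$$
By continuity $X\le C\varepsilon^{-1/2}$, and this zone contributes $O(\varepsilon^{1/2})$ to (15). Gronwall's inequality for the $z$ derivative of (10) completes the proof of (14).

*Conclusion of the proof.* For $\rho\ge\rho_1$, (14) gives $|U|\le C\varepsilon^{-\delta}\rho_1^{-1/2}$. With (7) and $d\le\varepsilon$, this proves the first bound in (11). The gradient bound follows from (14), Bernstein's inequality and $m\ge1$. In particular $Ue^{im\varphi}$ is Lipschitz, and (8) holds across the axis. From (14) and (15) we also obtain the first bound in (12) and
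$$\|U\|_4^4+\|U^\sigma\|_4^4\le CK/\varepsilon .$$

To bound the suprema in (12) over $\rho\le\rho_2$, integrate $|V_z'|$ and $|V'|$ from the axis. By (14), the contributions are at most $C\varepsilon^{-2\delta}\log(1/\varepsilon)$ and $C\varepsilon^{-1}\log(1/\varepsilon)$.

For larger $\rho$ we use a maximal estimate of the type in [17]:
$$\int\sup_{|t|\le R}|e^{it\kappa}\Pi f|^2dz\le CR^{1/2}\|f\|^2,\qquad R\ge1. \tag{18}$$
To prove it, insert a fixed smooth cutoff supported in $|\zeta|<\frac12$. The $TT^*$ kernel is $O(\langle z\rangle^{-1/2})$ for $|z|\le|t|\le2R$. It is $O(\langle z\rangle^{-2})$ for $|z|\ge|t|$, by integration by parts. Schur's test gives (18).

Apply (18) in Duhamel's formula for $w$ and $w_z$. A dyadic interval $[R,2R]$ with $R\ge\rho_2$ contributes at most $CR^{-1/2}/\varepsilon$ to either integral. Summation proves (12).

Finally, $\mathcal LU+U^3=(1-\Pi)U^3$. Its negative frequency part is obtained from $(U^\sigma)^3$ by the multiplier $e^{\sigma\zeta}1_{\zeta<-\nu}$. This multiplier has total variation $2e^{-\sigma\nu}$, so its norm on $L^{4/3}$ is at most $Ce^{-\sigma\nu}$. The positive frequency part is the complex conjugate. This proves (13). ∎

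## 5. The linearized equation.

Let $\mathcal R$ be convolution with $e^{ir}/(4\pi r)$. It is bounded from $L^{4/3}(\mathbb R^3)$ to $L^4(\mathbb R^3)$ [2,18]. It satisfies $-(\Delta+1)\mathcal RF=F$ and
$$\operatorname{Im}\int\bar F\,\mathcal RF\,dx=c\int_{S^2}|\mathcal FF|^2,\qquad c>0,$$
where $\mathcal F$ is the Fourier transform in $\mathbb R^3$. Profiles in this section are complex.

**Lemma 3.** *The operator $1-\mathcal RV$ is invertible on the profiles in $L^4$, and $\|(1-\mathcal RV)^{-1}\mathcal R\|_{L^{4/3}\to L^4}\le\Lambda$.*

*Proof.* Write $\|f\|_V=\|V^{1/2}f\|_2$. Suppose that $v,g\in L^4$ and
$$v=\mathcal RF,\qquad F=V(v+g).$$
We shall prove
$$X:=\|v\|_V\le\Lambda\gamma,\qquad \gamma:=\|g\|_V. \tag{19}$$
By Hölder's inequality this implies $\|v+g\|_4\le\Lambda\|g\|_4$, and $(1-\mathcal RV)(v+g)=g$. The operator $\mathcal RV$ is compact on $L^4$, by local elliptic regularity and approximation of $V$ in $L^2$ by bounded functions of compact support. The lemma then follows from the Fredholm alternative.

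We may assume $X\ge\gamma$. Since $V$ is real,
$$\int_{S^2}|\mathcal FF|^2\le CX\gamma. \tag{20}$$

*Low axial frequencies.* For $|\zeta|\le\frac12$, the Fourier transform of $v$ in $z$ is
$$\hat v(\rho)=\frac{i\pi}2\int_0^\infty J_m(\kappa\min(\rho,s))\,H_m^{(1)}(\kappa\max(\rho,s))\,\hat F(s)\,s\,ds. \tag{21}$$
The product of Bessel functions is bounded by $C(\rho s)^{-1/2}$. We can rewrite (21) as
$$\hat v(\rho)=\frac{i\pi}2H_m^{(1)}(\kappa\rho)\,\beta+\frac{i\pi}2\int_\rho^\infty\big[J_m(\kappa\rho)H_m^{(1)}(\kappa s)-H_m^{(1)}(\kappa\rho)J_m(\kappa s)\big]\hat F\,s\,ds . \tag{22}$$
Here $\beta(\zeta)=\int_0^\infty J_m(\kappa s)\hat Fs\,ds$ is a constant multiple of the profile of $\mathcal FF|_{S^2}$. Thus $\|\beta\|^2_{L^2(-1,1)}\le CX\gamma$.

Let $P_j$ project onto $|\zeta|\le\frac14+2j\nu$, for $0\le j\le\ell=\lfloor1/(8\nu)\rfloor$. Put $y_j=\rho^{1/2}\|P_jv\|$ and $n(\rho)=|V|_\infty\le C$. The spectrum of $V$ lies in $[-2\nu,2\nu]$, so $P_jVv=P_jVP_{j+1}v$. By (12),
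$$\int\rho^{1/2}\|Vf\|\,d\rho\le CK^{1/2}\|f\|_V\quad\text{for every }f.$$
In particular $y_\ell\le CK^{1/2}X$.

Choose a small constant $\rho_0$. Using (21) for $\rho\le\rho_0$ and (22) for $\rho>\rho_0$, we get
$$y_j(\rho)\le C_0(KX\gamma)^{1/2}+\tfrac14\,1_{\rho\le\rho_0}\sup_{s\le\rho_0}y_{j+1}+C_0\int_{\max(\rho,\rho_0)}^\infty n\,y_{j+1}\,ds .$$
With $\omega(\rho)=\exp\big(4C_0\int_{\max(\rho,\rho_0)}^\infty n\big)$, this implies
$$\sup(y_j/\omega)\le C_0(KX\gamma)^{1/2}+\tfrac12\sup(y_{j+1}/\omega).$$
Iteration gives $y_0\le\Lambda d$, where now $d=(X\gamma)^{1/2}+2^{-\ell}X$. Hence, for every multiplier with $|\chi|\le1$,
$$\|\chi(D)P_0v\|_V\le\Lambda d. \tag{23}$$

*High axial frequencies.* Fix a smooth function $0\le\chi\le1$, equal to $0$ for $|\zeta|\le\frac18$ and to $1$ for $|\zeta|\ge\frac16$. Put $v_1=\chi(D)v$. The spectral support of $V$ gives
$$(\Delta+1+V)v_1=f,\qquad f=[V,\chi(D)]P_0v-\chi(D)Vg .$$
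Let $\|\cdot\|_\perp$ and $(\cdot,\cdot)$ be the norm and scalar product of $L^2(\mathbb R^2)$ at fixed $z$. The operator $\chi(D)$ is convolution with a finite measure. So (12) and (23) give
$$\int\|f\|_\perp dz\le\Lambda d,\qquad \int\|F_1\|_\perp dz\le\Lambda X,\qquad F_1=\chi(D)F .$$

Choose $\eta(z)$ with $\int\eta=1$, with spectrum in $(-\frac18,\frac18)$, and with $|\eta|\le Ce^{-3|z|^{1/2}}$. The transform of a Gevrey bump function has these properties. Since $\eta*v_1=0$,
$$v_1=\tau*\partial_zv_1,\qquad \tau=1_{z>0}-\int_{-\infty}^z\eta,\qquad |\tau|\le Ce^{-2|z|^{1/2}}. \tag{24}$$

Denote the transverse Fourier transform by a tilde, and let $\lambda=(1-|\xi|^2)^{1/2}$ be positive or positive imaginary. Then
$$\lambda\tilde v_1=\tfrac i2(A_++A_-),\qquad \partial_z\tilde v_1=\tfrac12(A_--A_+),\qquad A_\pm=\int_{\pm(z-s)>0}e^{i\lambda|z-s|}\tilde F_1(s)\,ds .$$
With (24), this shows that $\|v_1\|_\perp+\|\partial_zv_1\|_\perp\le\Lambda X$. Since $F_1\in L^2$, the function $v_1$ belongs to $H^2$ on every slab of finite thickness. We can therefore differentiate
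$$M(z)=\|v_1\|_\perp^2,\qquad e(z)=\|\partial_zv_1\|_\perp^2+M-\|\nabla_\perp v_1\|_\perp^2+(Vv_1,v_1).$$
The equation for $v_1$ gives
$$e_z=(V_zv_1,v_1)+2\operatorname{Re}(f,\partial_zv_1),\qquad e=2\|\partial_zv_1\|_\perp^2-\tfrac12M_{zz}+\operatorname{Re}(f,v_1). \tag{25}$$

We also have $e\le\frac12(\|A_+\|_\perp^2+\|A_-\|_\perp^2)+M\sup_\rho V$. As $z\to-\infty$, the term $A_+$ tends to zero, and so does the part of $A_-$ with $|\xi|>1$. The limit of the remaining part is controlled by (20). The last term tends to zero along a sequence, by (12). Integration of (25) therefore gives
$$e(z)\le\Lambda dX+\int_{-\infty}^zhM,\qquad h(z):=\sup_\rho|V_z| . \tag{26}$$

Let $k=c_L\exp(-\langle z/L\rangle^{1/2})$ have integral one, and put $I=k*\|\partial_zv_1\|_\perp^2$. For $L\ge1$,
$$|k_{zz}|\le CL^{-2}k,\qquad k(z-s)\le k(z)e^{|s|^{1/2}}.$$
By (24) and the Cauchy–Schwarz inequality, $M\le C_LI$ and $k*M\le CI$, where the last constant is independent of $L$. Convolve the second identity in (25) with $k$. Fix $L$ large enough to absorb $k_{zz}*M$. Then (26) yields
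$$I\le\Lambda dX+C_1\,k*\int_{-\infty}^zhI. \tag{27}$$

Set $H(z)=\int_{-\infty}^zh\le K$. Bernstein's inequality gives $h\le C\nu$, whence
$$|H(z)-H(s)|\le(C\nu K|z-s|)^{1/2}.$$
Since $\nu K\to0$, we have $k*e^{4C_1H}\le2e^{4C_1H}$ for small $\varepsilon$. By (27), the finite quantity $\sup(Ie^{-4C_1H})$ is at most $\Lambda dX$ plus half of itself. Hence $M\le\Lambda dX$, and (12) gives $\|v_1\|_V^2\le\Lambda dX$.

Together with (23), this yields $X^2\le\Lambda(dX+d^2)$, so that
$$X\le\Lambda\big((X\gamma)^{1/2}+2^{-\ell}X\big).$$
Because $K\ll\ell$, the last term can be absorbed. This proves (19). ∎

## 6. The exact vortex solution.

We return to real profiles. Let $Af$ be the real part of the profile $(1-\mathcal RV)^{-1}\mathcal Rf$. Then $-(\mathcal L+V)Af=f$ and $\|A\|\le\Lambda$. Let $\mathcal R_0$ be convolution with $\cos r/(4\pi r)$, and put $Tu=u+\mathcal R_0\mathcal Lu$. Then $\mathcal LTu=0$.

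To obtain pointwise decay, we smooth this homogeneous part in the angles by $\Sigma_j=\exp(\Delta_{S^2}/j)$. The operators $\Sigma_j$ preserve real profiles, commute with $\mathcal L$, and converge strongly to $1$ on $L^4$. On an $L^4$-bounded set of homogeneous solutions they converge locally uniformly, and uniformly over the set, by interior gradient estimates. Since $V\in L^2$, it follows for fixed $\varepsilon$ that
$$\|V(1-\Sigma_j)TA\|_{L^{4/3}\to L^{4/3}}+\|(1-\Sigma_j)TU\|_4\to0\qquad(j\to\infty). \tag{28}$$

*Existence.* We look for
$$u=U+v,\qquad v=Af-(1-\Sigma_j)T(U+Af).$$
The equation $\mathcal Lu+u^3=0$ is equivalent to
$$f=(\mathcal LU+U^3)+V(v-Af)+3Uv^2+v^3. \tag{29}$$
The affine map $f\mapsto v$ from $L^{4/3}$ to $L^4$ has Lipschitz constant at most $\Lambda$, uniformly in $j$. Take $\varepsilon$ small and then $j$ large. By (13) and (28), the right side of (29) is a contraction of the ball $\|f\|_{4/3}\le\exp(-\varepsilon^{-1/5})$.

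Its fixed point gives a solution $\psi=ue^{im\varphi}$ of (3) with
$$\|v\|_4\le\Lambda\exp(-\varepsilon^{-1/5}),\qquad \psi=\psi_0+\mathcal R_0(|\psi|^2\psi),\qquad \psi_0=\Sigma_jT(U+Af). \tag{30}$$
Interior estimates on unit balls, with $W^{2,4/3}\subset L^{12}$ and $W^{2,4}\subset C^1$, bound $\|\psi\|_{C^1}$ by a polynomial in $\|\psi\|_4$. Further elliptic regularity shows that $\psi$ is smooth. The inequality
$$\|v\|_\infty\le C\|v\|_4^{4/7}\|\nabla(ve^{im\varphi})\|_\infty^{3/7} \tag{31}$$
and (11) now give the first estimate in (4).

*Decay.* Let $\Omega^\beta$ denote a product of infinitesimal rotations. Every $\Omega^\beta\psi_0$ belongs to $L^4$. We prove the same for $\psi$ by induction.

Assume it up to order $k$. For $|\beta|=k$, let $q_t$ be the difference quotient of $\Omega^\beta\psi$ along a rotation group, and let $\psi_t$ be the rotated function. Since $\mathcal R_0$ commutes with rotations, (30) gives
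$$\|q_t\|_4\le C_{\varepsilon,k}+C\big\|(|\psi|+|\psi_t|)^2q_t\big\|_{4/3}.$$
Outside a large ball, the $L^4$ norm of $\psi$ is small and the last term is absorbed. Inside the ball, that term is bounded because $\psi$ is smooth. So $q_t$ is bounded in $L^4$, which completes the induction.

For $k\ge2$ put $n_k(r)=\|\psi(r\,\cdot)\|_{H^{k+2}(S^2)}$. We have shown that $\int n_k^4r^2dr<\infty$. By Hölder's inequality, $n_k/r$ and $n_k^2$ are integrable on $[1,\infty)$. The function $\Psi=r\psi$ solves
$$\Psi_{rr}+\Psi=-r^{-1}\Delta_{S^2}\psi-|\psi|^2\Psi. \tag{32}$$
In $H^k(S^2)$ the right side is bounded by $C(n_k/r+n_k^2\|\Psi\|_{H^k})$. Gronwall's inequality shows that $\Psi$ and $\Psi_r$ are bounded in every $H^k$, and that the right side is integrable. This proves the second estimate in (4) and the asymptotic formula.

If $a_+=a_-=0$, we integrate (32) from infinity. Its right side is $O(r^{-2})$, so $\psi=O(r^{-2})$ and $\psi\in L^2$. By Kato's theorem [19], a Schrödinger operator with a bounded potential that is $o(1/r)$ has no positive eigenvalues. Hence $\psi=0$, contrary to (4). Part (a) is proved.

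*Prescribed amplitude.* Take $\alpha$ with $\max\alpha=1$. By (6) there is $t_0$ with $\max|\Phi_{t_0}|>a+1$. Apply the construction to $t\alpha$, $0\le t\le t_0$, with one value of $\varepsilon$.

On bounded intervals of $\rho$, the solution $U$ depends continuously on $t$ in $\Pi L^2$. The Strichartz bound of Section 4 gives $\int_{\rho>R}U^4dx\le C\varepsilon^{-2}R^{-1/2}$ for $R\ge\rho_2$, uniformly in $t$. So $U$ is continuous in $L^4$. It follows that $\mathcal LU=-\Pi U^3$, $V$ and $A$ are continuous in $L^{4/3}$, $L^2$ and operator norm, respectively.

By compactness, one $j$ in (28) serves for all $t$, and the fixed point of (29) is continuous in $t$. Inequality (31), applied to differences of solutions, shows that $\max|\psi|$ is continuous. It vanishes at $t=0$ and exceeds $a$ at $t=t_0$, so it takes the value $a$.

This holds for every small $\varepsilon$. By (4), the resulting solution satisfies $|\psi|\ge a/2$ on a set of volume at least $c/\varepsilon$. The $L^4$ norms are therefore unbounded as $\varepsilon\to0$. Part (b) is proved. ∎

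## 7. Maxwell and 3D+1 vector Schrödinger equations.

Let $\psi$ be given by the Theorem. For every constant unit vector $\mathbf e\in\mathbb C^3$, the field $E=\psi\mathbf e$ solves (2) and satisfies $-i\partial_\varphi E=mE$. The field $e^{it}E$ solves the vector Schrödinger equation of [1],
$$-i\partial_tE+\Delta E+|E|^2E=0 .$$

For (1) we use the familiar azimuthal polarization [3,20]. Take $m=1$ and set
$$E=(-\operatorname{Im}\psi,\ \operatorname{Re}\psi,\ 0)=u(\rho,z)\,\mathbf e_\varphi .$$
This field is smooth, has $|E|=|\psi|$, and solves (2). Since $u$ does not depend on $\varphi$, we have $\nabla\cdot E=0$. Thus $\nabla\times\nabla\times E=-\Delta E$, and (1) holds exactly.

**Corollary.** *For every $a>0$, equation (1) has infinitely many smooth, real, azimuthally polarized solutions with $\max|E|=a$ and $|E|+|\nabla\times E|=O(1/r)$.*

## 8. Conclusion.

Localized vortices of the Kerr Helmholtz equation exist for every nonzero integer angular momentum and every peak intensity. The restriction found in [1] comes from the separated form assumed there. Localized fields of every peak intensity also exist for the full Maxwell equations.

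The solutions are standing waves with finite incoming and outgoing power. Their total energy is infinite, as Kato's theorem requires. For the Maxwell equations the construction covers azimuthal polarization only. We make no claim about stability in time.
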